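\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\mf}{\mathfrak}
\newcommand{\lap}{\lessapprox}
\DeclareMathOperator*{\Res}{Res}

\title[Three-torsion in class groups ordered by conductor]{Three-torsion in relative class groups of $2$-extensions ordered by Artin conductor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the $3$-torsion in the relative class groups of extensions with Galois group $C_2\wr H$, where $H$ is a transitive $2$-group. Lemke Oliver, Wang and Wood showed that its mean size agrees with the Cohen--Lenstra--Martinet prediction when the fields are ordered by discriminant, and asked whether the same holds in the ordering by Artin conductor. We prove that it does, over every number field, provided that each non-trivial element of $H$ moves at least eight points. This includes all regular $2$-groups of order at least $8$. For $D_4$-quartic fields we obtain the predicted mean on subfamilies which together cover any proportion less than $6/11$ of the family.

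The main difficulty is to control quadratic extensions whose relative discriminant is a small power of the discriminant of the base field. We do this by counting coincidences between cubes of ideals in a relative Arakelov class group, on average over the extensions, and inserting the result into the functional equation of the Shintani zeta function.
\end{abstract}
\maketitle

\section{Introduction}

The heuristics of Cohen, Lenstra and Martinet \cite{CL,CM} predict the mean size of the $\ell$-torsion of the class group in families of number fields. Davenport and Heilbronn \cite{DH} proved the case of $3$-torsion in quadratic fields, and Bhargava \cite{Bh} proved the case of $2$-torsion in cubic fields. Datskovsky and Wright \cite{DW2} treated the quadratic extensions $L$ of an arbitrary fixed number field $K$. Write $\Cl_{L/K}$ for the kernel of the norm $\Cl_L\to\Cl_K$, and set
\[
h_3(L/K)=\#\Cl_{L/K}[3],\qquad u(L/K)=\operatorname{rk}\mathcal{O}_L^*-\operatorname{rk}\mathcal{O}_K^* .
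\]
Their theorem says that $h_3(L/K)$ has mean $1+3^{-u}$ on the extensions with $u(L/K)=u$.

For fields with intermediate subfields, such means can depend on the ordering. Bartel and Lenstra \cite{BL} showed that the heuristics fail for cyclic quartic fields ordered by discriminant, because a single quadratic subfield occurs with positive density. The ordering also matters for the counting of fields. For example, Altu\u{g}, Shankar, Varma and Wilson \cite{ASVW} proved that the leading constant for $D_4$-quartic fields is a product of local masses if one orders them by Artin conductor instead of discriminant.

Let $k$ be a number field. A transitive $2$-group containing a transposition has the form $G=C_2\wr H\subseteq S_{2n}$, where $H\subseteq S_n$ is a transitive $2$-group. An extension $L/k$ of degree $2n$ whose normal closure has permutation group $G$ is called a $G$-extension. It has a unique subfield $K\supseteq k$ of index two, and $K/k$ is an $H$-extension. Lemke Oliver, Wang and Wood \cite[Theorem 1.2]{LOWW} proved that $h_3(L/K)$ has the predicted mean $1+3^{-u}$ when $G$-extensions are ordered by discriminant. They asked \cite[Section 1.3]{LOWW} whether this remains true if one orders them by the Artin conductor of the irreducible representation induced from the quadratic character of $L/K$. Up to a constant factor, the norm of this conductor is
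\[
C(L)=D_K\, d(L),
\]
where $D_K$ is the absolute value of the discriminant of $K$ and $d(L)$ is the norm of the relative discriminant of $L/K$. We answer the question for the following groups.

\begin{theorem}\label{thm:main}
Let $k$ be a number field, and let $H\subseteq S_n$ be a transitive $2$-group in which every non-trivial element moves at least $8$ points. Put $G=C_2\wr H$ and
\[
\F_G^u(X)=\{L\subseteq \overline{k}:\ L/k\text{ is a $G$-extension},\ u(L/K)=u,\ C(L)\leq X\}.
\]
If this set is non-empty for some $X$, then
\[
\lim_{X\to\infty}\frac{1}{\#\F_G^u(X)}\sum_{L\in\F_G^u(X)}h_3(L/K)=1+3^{-u}.
\]
\end{theorem}

In particular, $K$ may range over the Galois extensions of $k$ with any given $2$-group of order at least $8$.

For $k=\Q$ and $G=D_4=C_2\wr C_2$ the problem is of a different kind, since every dyadic range of $D_K$ contributes equally to the family. The normal closure of $L$ contains a second isomorphism class of $D_4$-quartic fields, represented by the flipped field $L'$. Denote its quadratic subfield by $K'$, and define
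\[
\F^u_\alpha(X)=\{L\in\F^u_{D_4}(X):D_K\leq X^\alpha\},\qquad
\widetilde{\F}^u_\alpha(X)=\{L\in\F^u_{D_4}(X):D_{K'}\leq X^\alpha\}.
\]
For $0<\alpha<1/2$, each of these sets has density $\alpha$ in $\F^u_{D_4}(X)$, by \cite{ASVW}.

\begin{theorem}\label{thm:D4}
Let $u\in\{0,1,2\}$ and $0<\alpha<3/11$. As $X\to\infty$, the mean of $h_3(L/K)$ tends to $1+3^{-u}$ on each of $\F^u_\alpha(X)$ and $\widetilde{\F}^u_\alpha(X)$. The intersection of these two sets has density zero.
\end{theorem}

Since $h_3(L/K)$ is either $1$ or at least $3$, this has the following consequence for the whole family.

\begin{cor}\label{cor:D4}
When $D_4$-quartic fields with $u(L/K)=u$ are ordered by conductor, those with $3\nmid\#\Cl_{L/K}$ have lower density at least $\frac{6}{11}\left(1-\frac{1}{2}3^{-u}\right)$. This equals $17/33$ for totally real fields and $3/11$ for CM fields.
\end{cor}

\begin{remark}
We do not answer the question of \cite{LOWW} for every $G$. Our estimates give no mean value on the remaining $5/11$ of the $D_4$-family, nor on the full family when $H$ contains a non-trivial element moving at most six points.
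\end{remark}

Both theorems rest on estimates, uniform in $K$, for the sum of $h_3(L/K)$ over $d(L)\leq Y$. For our base fields, the general bound of \cite[Section 3]{LOWW} is $O(D_K^{1+\epsilon}Y)$. In the conductor ordering one has $Y=X/D_K$, so this bound allows a single field $K$ to contribute more than the main term. We obtain a power saving for every such base field.

\begin{theorem}\label{thm:uniform}
Let $K/k$ be a tower of quadratic extensions of degree at most $n$. There is a $\delta>0$, depending only on $n[k:\Q]$, such that for all $Y\geq1$,
\[
\sum_{\substack{[L:K]=2\\ d(L)\leq Y}}h_3(L/K)\ll_{k,n} D_K^{1-\delta}Y .
\]
\end{theorem}

This saving is too small to be summed over $K$, and for typical $K$ we prove a much larger one. We use a relative form of the pigeonhole argument of Ellenberg and Venkatesh \cite{EV}, as in \cite[Section 2]{LOWW}, but with ideals so large that their cubes do collide in the class group. We then count the collisions on average over $L$. For imaginary quadratic extensions of $\Q$ this idea is due to Soundararajan \cite{So} and to Heath-Brown and Pierce \cite{HBP}. Zero-density estimates supply the ideals, as they supply split primes in \cite{PTBW,LOWW}. Finally, the resulting bound controls the dual sum in Shintani's functional equation. For typical $K$, this proves the theorem of Datskovsky and Wright as soon as $Y\geq D_K^{8/3+\epsilon}$.

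\subsection{Outline}
Section \ref{sec:prelim} collects the results that we quote, and introduces a quantity $b(K)$ which measures how far $K$ is from being typical. In Section \ref{sec:small} we bound the $3$-torsion of extensions of small discriminant by counting collisions. In Section \ref{sec:large} we turn to large discriminants, prove Theorem \ref{thm:uniform}, and obtain a uniform asymptotic formula. In Section \ref{sec:avg} we sum over $K$ and prove Theorems \ref{thm:main} and \ref{thm:D4}.

\subsection{Conventions}
We fix $k$ and $n$, and put $d=n[k:\Q]$. Let $\K$ be the set of fields $K\subseteq\overline{k}$ of degree at most $n$ over $k$ that are towers of quadratic extensions of $k$. Throughout, $K\in\K$ and $D=D_K$. The absolute norm of an ideal is denoted by $\N$. A field of bounded degree has $O(m^\epsilon)$ ideals of norm $m$, and we use this without comment.

The letter $W$ denotes a smooth, non-negative, non-zero function with compact support in $(0,\infty)$, and $\widetilde W$ is its Mellin transform. The parameter $X$ is large, and $\eta>0$ is small and fixed. We write $A\lap B$ if $A\ll X^{c\eta}B$, where $c$ depends only on $k$ and $n$. Implied constants may depend on $k,n,\epsilon,\eta$ and $W$, but never on $K$. They are ineffective, because we use the Brauer--Siegel theorem in bounded degree.

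\section{Preliminaries}\label{sec:prelim}

\subsection{Quadratic extensions}
By \cite{KW}, we have
\begin{equation}\label{eq:h2}
\#\Cl_K[2]\ll D^\epsilon .
\end{equation}
Kummer theory then shows that $K$ has $O((Dm)^\epsilon)$ quadratic extensions with $d(L)=m$. By induction along the tower, $O(\N\mf a^\epsilon)$ fields in $\K$ are unramified over $k$ at all finite primes not dividing a given ideal $\mf a$.

The signature $\sigma$ of $L/K$ is the set of real places of $K$ that split in $L$. Thus $u(L/K)=\#\sigma+r_2$ is the number of split archimedean places, where $(r_1,r_2)$ is the signature of $K$. The Dirichlet series counting extensions of signature $\sigma$ is, apart from a constant, a sum of $O(\#\Cl_K[2])$ terms $L(s,\chi)/\zeta_K(2s)$, multiplied by bounded factors at $2$. Here $\chi^2=1$, and the conductor of $\chi$ has bounded norm; see \cite{W2,CDO}. The convexity bound therefore gives, for $Y\geq1$,
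\begin{equation}\label{eq:quad}
\sum_{L\text{ of signature }\sigma}W\Big(\frac{d(L)}{Y}\Big)=q_K\widetilde W(1)Y+O\big(D^{1/4+\epsilon}Y^{1/2+\epsilon}\big),\qquad
q_K=\frac{\Res_{s=1}\zeta_K(s)}{2^{r_1+r_2}\zeta_K(2)}\gg D^{-\epsilon}.
\end{equation}
For fixed $K$ and $Y\to\infty$, the theorem of Datskovsky and Wright \cite{DW2} states that
\begin{equation}\label{eq:DW}
\sum_{\substack{L\text{ of signature }\sigma\\ d(L)\leq Y}}h_3(L/K)=\big(1+3^{-u}+o(1)\big)q_KY .
\end{equation}
The mean is still $1+3^{-u}$ if one prescribes the completions of $L$ at finitely many primes; see also \cite{BSW}.

For upper bounds it is convenient to allow the algebra $L=K\times K$, with $d(L)=1$ and $h_3(L/K):=\#\Cl_K[3]\ll D^{1/2+\epsilon}$. Including this algebra, we define
\[
S_K(Y)=\sum_{d(L)\leq Y}h_3(L/K).
\]

\subsection{Cubic rings and Shintani zeta functions}
A cubic ring is an $\mathcal{O}_K$-algebra $R$, projective of rank $3$, with non-zero discriminant. We consider such rings up to isomorphism and write $d(R)$ for the norm of the discriminant. Each $R$ has a quadratic resolvent algebra $L$, and we give $R$ the signature of $L$. If $\mf d_L$ is the discriminant of $L/K$, then the discriminant of $R$ is $\mf d_L\mf m^2$ for an integral ideal $\mf m=\mf m(R)$. A prime divides $\mf m$ precisely when $R$ is non-maximal or totally ramified at that prime.

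Let $L$ be a field. By class field theory, the rings with resolvent $L$ and $\mf m=1$ are $\mathcal{O}_K\times\mathcal{O}_L$ and the maximal orders of $(h_3(L/K)-1)/2$ non-Galois cubic extensions. Hence
\begin{equation}\label{eq:cft}
\sum_{\substack{R\text{ with resolvent }L\\ \mf m(R)=1}}\frac{1}{\#\operatorname{Aut}R}=\frac{h_3(L/K)}{2}.
\end{equation}
For $L=K\times K$, the same holds with $6$ in place of $2$.

More generally, $O(9^{\omega(\mf m)}h_3(L/K))$ maximal rings have given invariants $L$ and $\mf m$. By \cite{DW1}, the orders in a cubic \'etale algebra $M$, counted by the norm of their index, have generating series $\zeta_K(2s)\zeta_K(3s-1)\zeta_M(s)/\zeta_M(2s)$. Thus, for an absolute constant $A$,
\begin{equation}\label{eq:rings}
\#\{R\text{ with invariants }L,\mf m\}\ll h_3(L/K)w(\mf m),\qquad w(\mf m)=\prod_{\mf p^e\|\mf m}(e+1)^A\,\N\mf p^{\lfloor e/3\rfloor}.
\end{equation}
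The Euler product shows that $\sum_{\mf m}w(\mf m)\N\mf m^{-1-\epsilon}\ll1$.

For a squarefree ideal $\mf q$, set
\[
\xi_{\sigma,\mf q}(s)=\sum_{\substack{R\text{ of signature }\sigma\\ \mf q\mid\mf m(R)}}\frac{d(R)^{-s}}{\#\operatorname{Aut}R}.
\]
We need the following results of Wright \cite{W1} and of Datskovsky and Wright \cite{DW1}. The series converges for $\Re s>1$ and continues meromorphically, with polynomial growth in vertical strips. Its only possible poles are simple ones at $1$ and $5/6$, and we denote the residues by $r_{\sigma,\mf q}$ and $r'_{\sigma,\mf q}$. For $\mf q=1$, their explicit values satisfy
\begin{equation}\label{eq:res}
r_{\sigma,1}\ll\Res_{s=1}\zeta_K(s)\ll D^\epsilon,\qquad r'_{\sigma,1}\ll D^{-1/2}|\zeta_K(1/3)|\Res_{s=1}\zeta_K(s)\ll1 .
\end{equation}
For $\Re s>1$, the functional equation has the form
\begin{equation}\label{eq:fe}
\xi_{\sigma,\mf q}(1-s)=D^{4s-2}\,\N\mf q^{8s}\sum_{\sigma'}\gamma_{\sigma\sigma'}(s)\sum_{R\text{ of signature }\sigma'}c_{\mf q}(R)\,d(R)^{-s},\qquad |c_{\mf q}(R)|\leq1 .
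\end{equation}
The factors $\gamma_{\sigma\sigma'}$ depend only on the signatures involved. They are holomorphic for $\Re s>1/6$, with polynomial growth in vertical strips.

We recall where the dependence on $D$ and $\mf q$ in \eqref{eq:fe} comes from. The condition $\mf q\mid\mf m(R)$ is a $\mathrm{GL}_2$-invariant condition on an integral binary cubic form modulo $\mf q^2$. The finite adelic Fourier transform of its indicator function is bounded by the volume $D^{-2}$ of the set of integral forms. It is supported on forms with coefficients in $(\mf q^2\mf D)^{-1}$, where $\mf D$ is the different of $K$. Rescaling these to integral forms produces the factor $\N(\mf q^2\mf D)^{4s}$, as the discriminant has degree four.

\subsection{Exceptional $L$-functions and split ideals}
Let $F$ be a number field and $m\geq 1$. Consider the $L$-functions of the cuspidal representations of $\mathrm{GL}_m$ over $F$ with central character of finite order and analytic conductor at most $Q$. By \cite[Theorem 1.2]{TZ}, they have in total $O((QT)^{c(1-\beta)})$ zeros with $\Re s>\beta$ and $|\Im s|\leq T$. Both constants depend only on $m$ and $[F:\Q]$.

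Call a non-principal $L$-function \emph{exceptional} if it has a zero with $\Re s>1-2\kappa$ and $|\Im s|\leq2X$. We choose $\kappa=\kappa(\eta)\in(0,1/8)$ so that each field $F$ of degree at most $2d$ carries $O(X^\eta)$ exceptional $L$-functions with $m\leq n$ and analytic conductor at most $X^{11}$. We only use Hecke characters of finite order and irreducible Artin representations whose image is a $2$-group. The latter are cuspidal automorphic by \cite[Chapter 3, Section 7]{AC}. If such an $L$-function is not exceptional, the Borel--Carath\'eodory and three circles theorems give
\begin{equation}\label{eq:lind}
L(s)\ll X^\epsilon\qquad(\Re s\geq1-\kappa,\ |\Im s|\leq X).
\end{equation}

Suppose that $D\leq X$, and factor $\zeta_K/\zeta_k$ into irreducible Artin $L$-functions over $k$. Define
\[
b=b(K)
\]
to be the product, with multiplicity, of the norms of the conductors of the exceptional factors. By the conductor-discriminant formula, $1\leq b\leq D$. Applying \eqref{eq:lind} to the non-exceptional factors and convexity to the others, we get
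\begin{equation}\label{eq:zetaK}
\zeta_K(1-\kappa+it)\ll b^{\kappa/2}X^\epsilon(1+|t|)^{d}\qquad(|t|\leq X).
\end{equation}

For an extension $E/K$, call an ideal of $E$ \emph{split} if it is a product of primes of relative degree one which lie above distinct primes of $K$, all unramified in $E$.

\begin{lemma}\label{lem:ideals}
Let $D\leq X$, and let $E/K$ have degree $2$ or $3$, with $D_E\leq X^{10}$. Suppose that $\zeta_E/\zeta_K$ is a non-exceptional Hecke $L$-function of $K$ or of a quadratic extension of $K$. If $b^{1/2}X^\eta\leq Z\leq X^{10}$, then $E$ has $\gg ZX^{-\epsilon}$ split ideals with norm in $[Z,2Z]$.
\end{lemma}

\begin{proof}
The generating series of the split ideals is $\zeta_E(s)P(s)$. The Euler factors of $P$ are $1+O(\N\mf p^{-2\Re s})$ at the primes unramified in $E$, and bounded at the others. Hence $P(s)\ll X^\epsilon$ for $\Re s\geq3/4$, and $P(1)\gg X^{-\epsilon}$.

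Count the ideals with a smooth weight supported in $[Z,2Z]$, and move the Mellin integral to $\Re s=1-\kappa$. The pole contributes $\gg ZX^{-\epsilon}$, by the Brauer--Siegel theorem. The part $|\Im s|>X$ of the new integral is negligible, by convexity and the decay of the weight. By \eqref{eq:lind} and \eqref{eq:zetaK}, the rest is $\ll Z^{1-\kappa}b^{\kappa/2}X^\epsilon\leq ZX^{\epsilon-\eta\kappa}$.
\end{proof}

\section{Bounding the torsion: extensions of small discriminant}\label{sec:small}

\subsection{Collisions in the Arakelov class group}
Let $L/K$ be a quadratic field extension, with automorphism $x\mapsto\bar x$. Choose a place $w$ of $L$ above each of the $u$ split archimedean places of $K$, and put $\lambda(\gamma)=(\log|\gamma/\bar\gamma|_w)_w\in\R^u$. We call a pair $(\mf A,\mf B)$ of split ideals a \emph{collision} if there are $\gamma\in L^*$ and a fractional ideal $\mf c$ of $K$ such that
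\begin{equation}\label{eq:coll}
(\gamma)=(\mf A\bar{\mf B})^3\mf c,\qquad|\lambda(\gamma)|\leq1 .
\end{equation}

\begin{lemma}\label{lem:pigeon}
A finite set $\mathcal I$ of split ideals gives rise to
\[
\gg(\#\mathcal I)^2\,h_3(L/K)\,(Dd(L))^{-1/2-\epsilon}
\]
collisions, the pairs with $\mf A=\mf B$ included. In particular,
\begin{equation}\label{eq:trivial}
h_3(L/K)\ll(Dd(L))^{1/2+\epsilon}.
\end{equation}
\end{lemma}

\begin{proof}
Write $I_L$ and $I_K$ for the groups of fractional ideals, and let
\[
\mathcal Q=(I_L\times\R^u)\big/\{(\gamma\mf c,\lambda(\gamma)):\gamma\in L^*,\ \mf c\in I_K\}.
\]
The group of components is the cokernel of $\Cl_K\to\Cl_L$, which has order at most $\#\Cl_K[2]\,h_L/h_K$. The identity component is $\R^u/\Lambda$, where $\Lambda=\{\lambda(\gamma):(\gamma)\in I_K\}$. For such $\gamma$ the quotient $\gamma/\bar\gamma$ is a unit of bounded degree, so non-zero vectors of $\Lambda$ have length $\gg1$.

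The logarithms of the units of $L$ in the kernel of $\lambda$ form a lattice containing the logarithms of $\mathcal{O}_K^*$ with bounded index. Thus $\lambda(\mathcal{O}_L^*)\subseteq\Lambda$ has covolume $\asymp R_L/R_K$, the quotient of the regulators. By \eqref{eq:h2} and the Brauer--Siegel theorem,
\[
\operatorname{vol}\mathcal Q\ll(D_L/D)^{1/2+\epsilon}=(Dd(L))^{1/2+\epsilon}.
\]

The $3$-part of $\Cl_L$ is the direct sum of the $3$-parts of $\Cl_K$ and $\Cl_{L/K}$. Hence $3\mathcal Q$ is an open subgroup of index $h_3(L/K)$. As $\Lambda$ has no short vectors, $3\mathcal Q$ can be partitioned into $O(\operatorname{vol}\mathcal Q/h_3(L/K))$ sets, each lying in one component and having diameter at most $1$. If $(\mf A^3,0)$ and $(\mf B^3,0)$ lie in the same set, then \eqref{eq:coll} holds, because $\mf B\bar{\mf B}\in I_K$. The Cauchy--Schwarz inequality gives the first claim. For the second, take $\mathcal I=\{\mathcal{O}_L\}$.
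\end{proof}

Consider a collision with $\mf A\neq\mf B$. A split ideal is coprime to its conjugate, so $\mf A/\bar{\mf A}\neq\mf B/\bar{\mf B}$. Therefore $\gamma\neq\bar\gamma$ and $L=K(\gamma)$. Put
\[
\mf n=\N_{L/K}(\mf A\mf B),\qquad\nu=\gamma\bar\gamma,\qquad\tau=\gamma+\bar\gamma .
\]
Let $\mf v$ be the index ideal of $\mathcal{O}_K+\mf c^{-1}\gamma$ in $\mathcal{O}_L$. Then
\begin{equation}\label{eq:dioph}
(\nu)=\mf n^3\mf c^2,\qquad\tau\in\mf c,\qquad(\tau^2-4\nu)=\mf c^2\mf d_L\mf v^2 .
\end{equation}
We have $|\gamma|\asymp|\bar\gamma|$ in every archimedean embedding, so $|\tau^2-4\nu|_v\ll|\nu|_v$ for each archimedean place $v$ of $K$. Taking norms,
\begin{equation}\label{eq:size}
d(L)\,\N\mf v^2\ll\N\mf n^3 .
\end{equation}
It follows that, for large $d(L)$, distinct split ideals of norm $O(d(L)^{1/7})$ cannot collide. For a non-empty set $\mathcal I$ of such ideals, Lemma \ref{lem:pigeon} gives
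\begin{equation}\label{eq:EV}
h_3(L/K)\ll(Dd(L))^{1/2+\epsilon}/\#\mathcal I ,
\end{equation}
cf. \cite[Lemma 2.1]{LOWW}.

\subsection{A saving over every base field}
We first prove an estimate that does not involve $b(K)$. Put $\delta_0=1/(7d)$.

\begin{prop}\label{prop:every}
For all $Y\geq1$, we have $S_K(Y)\ll D^{1/2+\epsilon}Y^{3/2-\delta_0+\epsilon}$.
\end{prop}

\begin{proof}
By \eqref{eq:trivial}, it suffices to treat the range $Y/2<d(L)\leq Y$ for large $Y$. Let $\mathcal P$ be the set of rational primes $p\leq Y^{\delta_0}$ with $p\equiv1\pmod 8$. The primes of $K$ above them have norm at most $Y^{1/7}$. Write $L=K(\sqrt\beta)$, let $\chi$ be the character of $L/K$, and let $m$ be the odd part of $d(L)$.

Take $p\in\mathcal P$ with $p\nmid m$, and apply the product formula to the Hilbert symbols $(p,\beta)_v$. The places above $2$ and $\infty$ contribute $1$, since $p$ is a square there. The odd places not above $p$ contribute the Jacobi symbol $\left(\frac pm\right)=\left(\frac mp\right)$. Hence
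\[
\prod_{\mf p\mid p}\chi(\mf p)^{v_{\mf p}(p)}=\Big(\frac mp\Big).
\]
Let $g_p=\sum_{\mf p\mid p}v_{\mf p}(p)$. If $(-1)^{g_p}\left(\frac mp\right)=-1$, then the primes above $p$ are not all inert in $L$, so one of them splits.

Expanding the square and summing over complete periods, we find that
\[
\sum_{m\leq Y}\Big(\sum_{p\in\mathcal P}(-1)^{g_p}\Big(\frac mp\Big)\Big)^2\ll Y\#\mathcal P+(\#\mathcal P)^2Y^{2\delta_0}\ll Y\#\mathcal P .
\]
Thus the inner sum is at most $\#\mathcal P/2$, except for $O(Y/\#\mathcal P)$ values of $m$. For those values we use \eqref{eq:trivial}. For the others, $L$ has $\gg\#\mathcal P$ split primes of norm at most $Y^{1/7}$, and we use \eqref{eq:EV}. Each $m$ arises from $O((DY)^\epsilon)$ fields, and the proposition follows.
\end{proof}

\subsection{Counting collisions on average}

\begin{prop}\label{prop:avg}
If $D\leq X$ and $1\leq Y\leq X^3$, then
\[
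S_K(Y)\lap D^{1/2}\big(Y^{9/8}+b^{3/2}\big).
\]
\end{prop}

\begin{proof}
We may again assume that $Y/2<d(L)\leq Y$. By \eqref{eq:trivial}, the fields for which $\zeta_L/\zeta_K$ is exceptional contribute $\lap(DY)^{1/2}$. For every other $L$, let $\mathcal I_L$ be the set of split ideals with norm in $[Z,2Z]$, where
\[
Z=\max\big(Y^{3/8},\,b^{1/2}X^\eta\big).
\]
Lemma \ref{lem:ideals} gives $\#\mathcal I_L\gg ZX^{-\epsilon}$. Summed over $L$, the collisions with $\mf A=\mf B$ number $\lap YZ$. We claim that the remaining collisions number $\lap Z^5Y^{-1/2}$. Granting this, Lemma \ref{lem:pigeon} gives
\[
\sum_Lh_3(L/K)\lap\frac{(DY)^{1/2}}{Z^2}\big(YZ+Z^5Y^{-1/2}\big)=D^{1/2}\big(Y^{3/2}Z^{-1}+Z^3\big),
\]
as required.

To prove the claim, we count solutions of \eqref{eq:dioph}. The pair $(\nu,\tau)$ determines $L$, and both $\mf A$ and $\mf B$ divide $\mf n\mathcal{O}_L$. Hence each solution accounts for $\lap1$ collisions. There are $\lap Z^2$ choices for $\mf n$, and $\N\mf n\asymp Z^2$. Given $\mf n$, the class of $\mf c$ is determined modulo $\Cl_K[2]$. Multiplying $\gamma$ by $x\in K^*$ replaces $(\mf c,\nu)$ with $(x\mf c,x^2\nu)$. We may therefore take $\mf c$ from a fixed set of class representatives, and $\nu$ from a fixed set of generators modulo squares of units. By \eqref{eq:h2}, this leaves $\lap1$ choices for $(\mf c,\nu)$.

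By \eqref{eq:size}, we have $\N\mf v\ll V:=Z^3Y^{-1/2}$. For a given $\mf v$, the congruence $\tau^2\equiv4\nu\pmod{\mf c^2\mf v^2}$ confines $\tau\in\mf c$ to
\[
O\big(2^{\omega(\mf v)}\,\N\gcd(\mf v,\mf n^3)\big)
\]
classes modulo $\mf c\mf v^2$. Summing over $\mf v$, according to the value of the greatest common divisor, we get $\lap V$ classes in total. It remains to show that each class contains $\lap1$ admissible values of $\tau$.

For each archimedean place $v$, of local degree $d_v$, choose a power of two $\epsilon_v$ with $|\tau^2-4\nu|_v\asymp\epsilon_v|\nu|_v$. Here $|\cdot|_v$ is the ordinary absolute value. Then $\epsilon_v\ll1$, and \eqref{eq:dioph} gives
\[
\prod_v\epsilon_v^{d_v}\asymp Y\,\N\mf v^2\,Z^{-6}.
\]
In particular, there are $O((\log X)^d)$ possible tuples $(\epsilon_v)$. At the place $v$, the element $\tau$ is within $O(\epsilon_v|\nu|_v^{1/2})$ of one of the two complex square roots of $4\nu$. For a given tuple, $\tau$ thus lies in one of $O(1)$ products of intervals and discs, each of volume
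\[
\ll\N(\nu)^{1/2}\prod_v\epsilon_v^{d_v}\ll\N(\mf c\mf v^2)\,YZ^{-3}\leq\N(\mf c\mf v^2).
\]
Each such region can be cut into $O(1)$ pieces in which any two points differ by an element of norm less than $\N(\mf c\mf v^2)$. A piece contains at most one element of a given class. This proves the claim.
\end{proof}

Combining Propositions \ref{prop:every} and \ref{prop:avg}, and using $\min(Y,b^{3/2}Y^{-1/2})\leq b$, we obtain
\begin{equation}\label{eq:sqrt}
S_K(Y)\,Y^{-1/2}\lap D^{1/2}\big(Y^{5/8}+b\big)\qquad(D\leq X,\ 1\leq Y\leq X^3).
\end{equation}

\section{Bounding the torsion: extensions of large discriminant}\label{sec:large}

\subsection{Applying the functional equation}
Define the smoothed counting function
\[
\mathcal R_{\sigma,\mf q}(Y)=\sum_{\substack{R\text{ of signature }\sigma\\ \mf q\mid\mf m(R)}}\frac{W(d(R)/Y)}{\#\operatorname{Aut}R}.
\]

\begin{lemma}\label{lem:smooth}
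Write
\[
\mathcal R_{\sigma,\mf q}(Y)=r_{\sigma,\mf q}\widetilde W(1)Y+r'_{\sigma,\mf q}\widetilde W(5/6)Y^{5/6}+E .
\]
If $\mf q=1$, then $E\ll D^7/Y$. If $D\leq X$, $D^2\leq Y\leq X^5$ and $\N\mf q\leq X^{1/10}$, then
\[
E\lap\N\mf q^9\big(D^3Y^{-1/8}+bD^{1/2}Y^{1/2}\big).
\]
\end{lemma}

\begin{proof}
We use Mellin inversion, shift the contour to $\Re s=-1$, and apply \eqref{eq:fe}. With $Y^*=D^4\N\mf q^8/Y$, this gives
\[
E=\frac{Y}{D^2}\sum_{\sigma'}\ \sum_{R\text{ of signature }\sigma'}c_{\mf q}(R)\,\Phi_{\sigma'}\Big(\frac{d(R)}{Y^*}\Big),\qquad
\Phi_{\sigma'}(x)=\frac1{2\pi i}\int_{(2)}\widetilde W(1-s)\gamma_{\sigma\sigma'}(s)x^{-s}\,ds .
\]
Moving the last contour shows that $\Phi_{\sigma'}(x)\ll_Ax^{-A}$ for every $A\geq1/2$. By \eqref{eq:rings} and Proposition \ref{prop:every}, we have $\sum_Rd(R)^{-2}\ll D$. The choice $A=2$ now proves the first bound.

For the second, a large value of $A$ shows that the rings with $d(R)>Y^*X^\eta$ contribute $O(1)$. For the other rings we take $A=1/2$. Since $Y^*X^\eta\leq X^3$, we may use \eqref{eq:rings} and \eqref{eq:sqrt} to get
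\[
E\ll1+\N\mf q^4\,Y^{1/2}\sum_{d(R)\leq Y^*X^\eta}d(R)^{-1/2}\lap\N\mf q^4\,Y^{1/2}D^{1/2}\big((Y^*)^{5/8}+b\big).\qedhere
\]
\end{proof}

\subsection{Uniform upper bounds}

\begin{prop}\label{prop:upper}
For $Y\geq D^4$ we have
\begin{equation}\label{eq:u1}
S_K(Y)\ll D^\epsilon Y .
\end{equation}
If $D\leq X$ and $1\leq Y\leq X^3$, then, with $Y_0=D^{8/3}+Db^2$,
\begin{align}
S_K(Y)&\lap Y+Y_0,\label{eq:u2}\\
S_K(Y)&\lap b\big(Y+D^{4/3}Y^{1/2}\big),\label{eq:u3}\\
S_K(Y)&\lap Y\big(D^{20/27}+D^{5/9}b^{2/9}+D^{1/2}b^{(1-\delta_0)/2}\big).\label{eq:u4}
\end{align}
\end{prop}

\begin{proof}
A maximal ring $R$ with $d(R)\leq Y$ contains an order $\mathcal{O}_K+mR$, with $m\in\Z$, whose discriminant has norm in $[Y,2^{4d}Y]$. If $W\geq1$ on $[1,2^{4d}]$, then \eqref{eq:cft} gives $S_K(Y)\ll\sum_\sigma\mathcal R_{\sigma,1}(Y)$. Thus \eqref{eq:u1} follows from \eqref{eq:res} and Lemma \ref{lem:smooth}. The same lemma gives
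\begin{equation}\label{eq:ringbound}
\mathcal R_{\sigma,1}(Y)\lap Y\qquad(Y_0\leq Y\leq X^5),
\end{equation}
and \eqref{eq:u2} follows by monotonicity.

For \eqref{eq:u3} we use the propagation of orders introduced in \cite[Section 3]{LOWW}. It suffices to count the non-Galois cubic extensions $M/K$ with $\mf m(\mathcal{O}_M)=1$ and $d(\mathcal{O}_M)\in(Y/2,Y]$. The quotient $\zeta_M/\zeta_K$ is the $L$-function of an unramified cubic character of the resolvent $L$. For each $L$ it is exceptional for $O(X^\eta)$ fields $M$, so these fields contribute $\lap Y$.

For any other $M$, apply Lemma \ref{lem:ideals} with $Z=b^{1/2}X^\eta+(Y_0/Y)^{1/2}$. Taking relative norms, we find $\gg ZX^{-\epsilon}$ squarefree ideals $\mf a$ of $K$, with $\N\mf a\asymp Z$, such that $\mathcal{O}_M/\mf p$ has a factor $\mathcal{O}_K/\mf p$ for every $\mf p\mid\mf a$. Each of these algebras contains the subalgebra $(\mathcal{O}_K/\mf p)^2$, so $\mathcal{O}_M$ contains an order of index $\mf a$. All these orders are distinct rings with $d(R)\asymp YZ^2$. By \eqref{eq:ringbound}, there are $\lap YZ$ such fields $M$, which proves \eqref{eq:u3}.

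Finally, \eqref{eq:u2} and Propositions \ref{prop:every} and \ref{prop:avg} give
\[
\frac{S_K(Y)}{Y}\lap1+\min\Big(D^{1/2}Y^{1/8},\frac{Y_0}{Y}\Big)+D^{1/2}\min\Big(Y^{1/2-\delta_0},\frac{b^{3/2}}{Y}\Big).
\]
The first minimum is at most $D^{4/9}Y_0^{1/9}$. The second is at most $b^{(1-\delta_0)/2}$, as one sees by separating the cases $Y\leq b^{1+\delta_0/2}$ and $Y>b^{1+\delta_0/2}$. This proves \eqref{eq:u4}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
For $Y\geq D^4$, use \eqref{eq:u1}. Otherwise, apply \eqref{eq:u4} with $X\asymp D^2$, $b\leq D$ and $\eta$ sufficiently small. This gives the theorem with $\delta=\delta_0/3$.
\end{proof}

\subsection{A uniform asymptotic formula}

\begin{prop}\label{prop:asymp}
Fix $\theta\in(0,1)$, and let $\eta$ be sufficiently small in terms of $\theta$. Suppose that $b(K)\leq X^{\sqrt\eta}$ and $D^{8/3}X^\theta\leq Y\leq X$. Then, uniformly as $X\to\infty$,
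\[
\sum_{\substack{L\text{ of signature }\sigma\\ d(L)\leq Y}}h_3(L/K)=\big(1+3^{-u}+o(1)\big)q_KY,\qquad
\sum_{\substack{L\text{ of signature }\sigma\\ d(L)\leq Y}}1=(1+o(1))q_KY .
\]
\end{prop}

\begin{proof}
In this proof we allow $\lap$ to hide a factor $X^{O(\sqrt\eta)}$, so that $b\lap1$. Put $\Delta=X^{\theta/2}$ and $Q=\Delta^{1/100}$. We first prove a smoothed formula in the wider range $D^{8/3}\Delta\leq Y\leq X$. By \eqref{eq:cft} and inclusion-exclusion,
\[
\frac12\sum_{L\text{ of signature }\sigma}h_3(L/K)\,W\Big(\frac{d(L)}{Y}\Big)=\sum_{\mf q}\mu(\mf q)\mathcal R_{\sigma,\mf q}(Y).
\]
By \eqref{eq:rings} and \eqref{eq:u3}, the terms with $\N\mf q>Q$ contribute
\[
\lap\sum_{Q<\N\mf m\ll Y^{1/2}}w(\mf m)\Big(\frac{Y}{\N\mf m^2}+\frac{D^{4/3}Y^{1/2}}{\N\mf m}\Big)\lap\frac YQ .
\]

For $\N\mf q\leq Q$ we use Lemma \ref{lem:smooth}, whose error term is $\lap\N\mf q^9Y\Delta^{-1/2}$. Positivity gives $0\leq r_{\sigma,\mf q}\leq r_{\sigma,1}$ and $\mathcal R_{\sigma,\mf q}\leq\mathcal R_{\sigma,1}$. Applying the lemma at the scale $D^{8/3}$ therefore shows that $r'_{\sigma,\mf q}\lap\N\mf q^9(D^{8/3})^{1/6}$. Hence the secondary term at the scale $Y$ is $\lap\N\mf q^9Y\Delta^{-1/6}$. Summed over $\mf q$, these two terms contribute $\lap Q^{10}Y\Delta^{-1/6}\leq Y/Q$.

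Next, let $Y\to\infty$ with $K$ and $\mf q$ fixed. From \eqref{eq:rings}, \eqref{eq:u1} and dominated convergence we get $r_{\sigma,\mf q}\ll D^\epsilon\sum_{\mf q\mid\mf m}w(\mf m)\N\mf m^{-2}$. The sum of the main terms can thus be completed with an error $\lap Y/Q$. For small $\eta$, we conclude that
\begin{equation}\label{eq:smoothasymp}
\sum_{L\text{ of signature }\sigma}h_3(L/K)\,W\Big(\frac{d(L)}{Y}\Big)=c_{K,\sigma}\widetilde W(1)Y+O\big(YX^{-\theta/400}\big),\qquad c_{K,\sigma}=2\sum_{\mf q}\mu(\mf q)r_{\sigma,\mf q}.
\end{equation}
The constant $c_{K,\sigma}$ does not depend on $X$ or $Y$. Any fixed $K$ satisfies our hypotheses when $X=Y\to\infty$, so comparison with \eqref{eq:DW} gives $c_{K,\sigma}=(1+3^{-u})q_K$.

Now let $Y$ be as in the statement. Approximate the indicator function of $(1/2,1]$ from above and below by fixed functions $W$, and apply \eqref{eq:smoothasymp} at the scales $Y/2^j$ with $2^j\leq\Delta$. By \eqref{eq:u2}, the remaining fields contribute $\lap Y/\Delta$. Since $q_K\gg D^{-\epsilon}$, these error terms are $o(q_KY)$. Refining the approximations proves the first formula. The second follows in the same way from \eqref{eq:quad}.
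\end{proof}

\section{Averaging by conductor}\label{sec:avg}

\subsection{Proof of Theorem \ref{thm:main}}
Every $H$-extension $K$ of $k$ lies in $\K$. A non-trivial element of $H$ moves at least $8$ points, so it has at most $n-4$ cycles. A non-trivial inertia group therefore has at most $n-4$ orbits. Thus each prime of $k$ that ramifies in $K$ divides the discriminant of $K/k$ at least four times. In particular, there are $O(T^{1/4+\epsilon})$ such fields with $D_K\leq T$, and \eqref{eq:u1} gives
\begin{equation}\label{eq:tail1}
\sum_{T<D_K\leq X^{1/5}}S_K(X/D_K)\ll XT^{-1/2}.
\end{equation}

We divide the fields with $X^{1/5}<D_K\leq X$ into dyadic ranges $D_K\asymp D$ and $b(K)\asymp B$, where $B\ll D$. There are $O(X^{n\eta})$ possibilities for the set of exceptional factors of $\zeta_K/\zeta_k$. Fix this set, and consider the ramified primes which divide none of its conductors. Their entire contribution to the discriminant comes from the other factors, so the product of their norms is $O((D/B)^{1/4})$. Each set of ramified primes accounts for $O(X^\epsilon)$ fields. Hence the range contains $\lap(D/B)^{1/4}$ fields. By \eqref{eq:u4}, its contribution is
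\[
\lap\Big(\frac DB\Big)^{1/4}\frac XD\big(D^{20/27}+D^{5/9}B^{2/9}+D^{1/2}B^{(1-\delta_0)/2}\big)\ll X\big(D^{-1/108}+D^{-\delta_0/2}\big).
\]
For sufficiently small $\eta$, it follows that
\begin{equation}\label{eq:tail2}
\sum_{X^{1/5}<D_K\leq X}S_K(X/D_K)=o(X).
\end{equation}

It remains to consider a fixed $K$. Suppose that some odd prime $\mf p$ of $k$ splits completely in $K$, and that exactly one prime above it ramifies in $L$. Then inertia at $\mf p$ is a transposition in the base group $C_2^n$. Since $H$ is transitive, $L/k$ is a $G$-extension. These local conditions are independent and have densities $\asymp1/\N\mf p$, whose sum diverges. By \eqref{eq:DW} with finitely many local conditions, the fields that are not $G$-extensions therefore contribute $o(X)$, even with the weight $h_3(L/K)$.

Let $e_K$ be the number of signatures of $L/K$ with $u(L/K)=u$. Sum \eqref{eq:DW} over $D_K\leq T$, use \eqref{eq:tail1} and \eqref{eq:tail2}, and let first $X$ and then $T$ tend to infinity. This gives
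\[
\sum_{L\in\F_G^u(X)}h_3(L/K)=\big(1+3^{-u}+o(1)\big)X\sum_K\frac{e_Kq_K}{D_K}.
\]
The series converges, and it is positive because the family is non-empty. The same argument without weights gives $\#\F^u_G(X)=(1+o(1))X\sum_Ke_Kq_K/D_K$. This proves Theorem \ref{thm:main}.\qed

\subsection{$D_4$-fields with a small quadratic subfield}
From now on $k=\Q$ and $n=2$. Fix $0<\alpha<3/11$ and put $\theta=1-11\alpha/3>0$. For a quadratic field with $D\leq X^\alpha$, the parameter $Y=X/D$ satisfies $Y\geq D^{8/3}X^\theta$.

There are $O(X^\eta)$ fields with $b(K)>X^{\sqrt\eta}$, and each has $D>X^{\sqrt\eta}$. By \eqref{eq:u2}, such a field contributes $\lap Y+D^3\ll XD^{-2/3}$. For small $\eta$ their total contribution is $o(X)$. Proposition \ref{prop:asymp} applies to all other $K$. Hence the mean of $h_3(L/K)$ over all pairs $(K,L)$ with
\[
D_K\leq X^\alpha,\qquad C(L)\leq X,\qquad u(L/K)=u
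\]
tends to $1+3^{-u}$, and there are $\gg X$ such pairs. We must show that the pairs with $L/\Q$ Galois contribute $o(X)$.

Suppose that $L$ is biquadratic, and let $d_1,d_2$ be the discriminants of its other quadratic subfields. Then $|d_1d_2|=C(L)$ is $D_K$ times a square, so each $K$ gives $O(X^\epsilon(X/D_K)^{1/2})$ fields. Moreover, $h_3(L/K)$ is the product of the sizes of the $3$-torsion subgroups for $d_1$ and $d_2$. These are $O(|d_i|^{1/3+\epsilon})$ by \cite{EV}. The total is $O(X^{5/6+\alpha/2+\epsilon})=o(X)$.

Suppose that $L$ is cyclic. Then $C(L)$ is the square of the conductor of a quartic Dirichlet character, so there are $O(X^{1/2+\epsilon})$ such fields. We may assume that $b(K)\leq X^{\sqrt\eta}$. Those with $\zeta_L/\zeta_K$ exceptional contribute $\lap X^{\alpha+1/2}$ in total. For the others we have $h_3(L/K)\ll X^{1/2-1/14+\epsilon}$. This follows from \eqref{eq:trivial} if $d(L)\leq X^{1/2}$, and otherwise from \eqref{eq:EV} and Lemma \ref{lem:ideals} with $Z=X^{1/14}$. Again the total is $o(X)$. This proves Theorem \ref{thm:D4} for $\F^u_\alpha(X)$.

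\subsection{Passing to the flipped field}
The flipped field was used to count $D_4$-fields in \cite{ASVW}, and to transfer one-level densities between subfamilies in \cite{A}. We check that it also preserves our invariants.

Let $N$ be the normal closure of $L$, and let $\rho$ be the two-dimensional irreducible representation of $\operatorname{Gal}(N/\Q)$. It is induced from the character of $L/K$, and also from that of $L'/K'$. Its conductor is $C(L)$, and $u(L/K)$ is the dimension of the space fixed by complex conjugation. Thus both invariants are unchanged by flipping.

The representation $\rho$ is defined over $\Z_3$, and $3\nmid\#D_4$. Hence the $\rho$-isotypic part of $\Cl_N\otimes\Z_3$ has the form $\rho\otimes A$ for a finite $\Z_3$-module $A$. The $3$-parts of $\Cl_{L/K}$ and $\Cl_{L'/K'}$ are its invariants under the reflections fixing $L$ and $L'$, respectively. Each reflection fixes a direct summand of $\rho$ of rank one, so both groups are isomorphic to $A$. Flipping is therefore a bijection between the isomorphism classes in $\F^u_\alpha(X)$ and those in $\widetilde\F^u_\alpha(X)$, and it preserves $h_3$. This gives the mean on $\widetilde\F^u_\alpha(X)$.

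If $L=K(\sqrt\beta)$, then $K'=\Q(\sqrt{\N_{K/\Q}\beta})$. Up to a bounded power of $2$, the integer $d(L)$ is therefore $D_{K'}$ times a square. The intersection of the two subfamilies thus has size
\[
\ll X^\epsilon\sum_{D_K,D_{K'}\leq X^\alpha}\Big(\frac{X}{D_KD_{K'}}\Big)^{1/2}\ll X^{1/2+\alpha+\epsilon}=o(X).
\]
This completes the proof of Theorem \ref{thm:D4}.

Finally, in each of the two subfamilies, the proportion of fields with $h_3(L/K)\geq3$ is at most $\frac123^{-u}+o(1)$. Their union has density $2\alpha$. Letting $\alpha$ increase to $3/11$ proves Corollary \ref{cor:D4}.

\end{document}
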